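\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{tikz-cd}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\mb}{\mathbb}
\newcommand{\mk}{\mathfrak}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

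\begin{document}
\title[A variational proof for the stability manifold of $E^3$]{A variational proof for the stability manifold of $E{\times}E{\times}E$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a complex elliptic curve without complex multiplication. We give a short proof of the theorem of Haiden and Sung which identifies a component of $\Stab(D^b(E^3))$ with the universal cover of Kontsevich's domain of $3$-forms. The main step bounds the constant in the support property in terms of the central charge alone, by a first variation at an extremal class.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
A stability condition in the sense of Bridgeland~\cite{Br07} can be deformed along with its central charge $Z$. How far it is guaranteed to deform is measured by the best constant $\mu$ in the support property $|Z(v)|\geq\mu\|v\|$, where $v$ runs over the classes of semistable objects. To show that a space of stability conditions covers a given domain of central charges, one must keep $\mu$ from tending to zero inside the domain. This is usually done by finding explicit quadratic inequalities for semistable classes, as in~\cite{Br08,BMS,HS}. We show that on the cube of an elliptic curve the required bound is forced by symmetry.

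\subsection{Main result}
Give $V=\mb C^3$ the coordinates $z_a=x_a+iy_a$ and the real symplectic form $\omega=\sum dx_a\wedge dy_a$. Let $\cU(3)$ be the set of complex-valued alternating $3$-forms $\Omega$ on the real vector space $V$ which are primitive, meaning $\Omega\wedge\omega=0$, and have non-zero restriction to every Lagrangian subspace. Let $\cU^+(3)$ be its connected component containing
\[
Z_0\coloneqq dz_1\wedge dz_2\wedge dz_3 .
\]
Throughout, $E$ is a complex elliptic curve without complex multiplication, $X=E^3$, and $\Lambda$ is the numerical Grothendieck group of $D^b(X)$. We write $\Stab(X)$ for the space of numerical stability conditions with the support property on all of $\Lambda$. Mirror symmetry identifies primitive $3$-forms with $\Hom(\Lambda,\mb C)$; this identification, denoted $j$, is made explicit in Section~\ref{sec:dictionary}. We prove the following theorem of Haiden and Sung, the three-dimensional case of a conjecture of Kontsevich.

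\begin{theorem}[{\cite[Theorem 1.1]{HS}}]\label{thm:main}
The lattice $\Lambda$ has rank $14$, and the universal covering $\varpi$ of $\cU^+(3)$ fits into a commutative square
\[
\begin{tikzcd}
\widetilde{\cU^+(3)} \arrow[r,hook,"\iota"] \arrow[d,"\varpi"'] & \Stab(X) \arrow[d,"p"]\\
\cU^+(3) \arrow[r,hook,"j"] & \Hom(\Lambda,\mb C)
\end{tikzcd}
\]
in which $p$ records the central charge and $\iota$ maps homeomorphically onto a connected component.
\end{theorem}

\subsection{Outline of argument}
The proof has four parts.

Part~\ref{part:mirror} identifies $\Lambda\otimes\mb R$ with a representation $W$ of $\Sp(6,\mb R)$, on which $\Sp(6,\mb Z)$ acts through autoequivalences.

Part~\ref{part:A} is linear algebra. The real part of a form in $\cU(3)$ has an open orbit under $\mb R^\times\cdot\Sp(6,\mb R)$. We measure this by a continuous function $\kappa$ which is positive on $\cU(3)$.

Part~\ref{part:B} contains the main estimate, $\mu\geq\kappa(Z)$. If a semistable object is tensored with the pullback of a stable bundle of slope $\pm1/k$ on $E$, its phases spread by only $O(1/k)$. The resulting class therefore satisfies the support inequality up to a relative error $O(1/k^2)$. Since the error is of second order, we may differentiate at a vector where the inequality is sharp. The identity so obtained gives the estimate at once.

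Part~\ref{part:proof} deduces that $p$ is a covering over $\cU^+(3)$, and that each of its components is a universal covering.

\subsection{Relation to other works}
The proof in~\cite{HS} is the only earlier one known to us. It finds a fundamental domain in $\cU^+(3)$ by real geometric invariant theory, constructs quadratic forms adapted to each point of that domain, lifts the action of $\Sp(6,\mb Q)$ to stability conditions, and glues by means of the uniqueness theorem of~\cite{LMPSZ}. None of these four steps is needed here, and we use no result of~\cite{HS}. From the theory of stability conditions we import four published theorems, stated in Section~\ref{sec:review}: the deformation theorem, invariance under $\Pic^0$, stability of points, and the existence of a single pre-stability condition.

Several ingredients have earlier sources. The dictionary of Part~\ref{part:mirror} is that of Golyshev, Lunts and Orlov~\cite{GLO}. Proposition~\ref{prop:retract} and its proof are due to Haiden~\cite[Proposition 2.5]{Ha}. Proposition~\ref{prop:orbit} can also be read off from his normal form~\cite[Corollary 2.18]{Ha}, and is a symplectic counterpart of the open orbits in~\cite{Hi}. The use of semihomogeneous bundles to realize rational symplectic transformations is due to Polishchuk~\cite{Po14}. Lemma~\ref{lem:necessary} follows~\cite[Section 9]{BMS} and~\cite{HS}. Lemma~\ref{lem:coarse} is a version of the monotonicity of phases under twisting, known as the Bayer property, which is used in~\cite{Li}; its numerical consequence is related to the inequalities of~\cite{Liu}. The triangle argument in Proposition~\ref{prop:narrow} is modelled on the usual comparison of two nearby stability conditions with equal central charge, see~\cite[Lemma 6.4]{Br07} and~\cite[Section 2.2]{LMPSZ}. Finally, $\Stab(X)\neq\emptyset$ was first proved in~\cite{OPT}, and a general approach to the full support property is given in~\cite{Ch}; we include a direct proof in Section~\ref{sec:full}. To our knowledge the variational estimate, Proposition~\ref{prop:uniform}, is new.

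\subsection{Further directions}
The proof of Proposition~\ref{prop:uniform} does not depend on the dimension being three, but the positivity of $\kappa$ does. For $E^4$, the group $\mb R^\times\cdot\Sp(8,\mb R)$ has dimension $37$ and the lattice has rank $42$, so there is no open orbit. The conjecture for $E^n$ with $n\geq4$ would need more information about extremal classes than the first variation provides.

\part{The mirror dictionary}\label{part:mirror}

\section{Numerical classes as trivectors}\label{sec:dictionary}

Put $e_a=\partial/\partial x_a$ and $f_a=\partial/\partial y_a$, and let $\mb Z^6\subset V$ be the lattice they span. A \emph{Lagrangian trivector} is the wedge product of a basis of a Lagrangian subspace. These span the primitive part $W\subset\bigwedge^3_{\mb R}V$. Recall that $\dim W=14$, that the wedge pairing is non-degenerate on $W$, and that restriction identifies real primitive $3$-forms with $W^*$.

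For a real symmetric $3\times3$ matrix $B$, acting on the span of the $e_a$, set
\[
\ell_B\coloneqq(Be_1-f_1)\wedge(Be_2-f_2)\wedge(Be_3-f_3).
\]
The corresponding subspaces are dense in the Lagrangian Grassmannian. Hence the $\ell_B$ span $W$, and as $\ell_B$ is polynomial in $B$, integral $B$ suffice. For symmetric $A$, define symplectic maps
\[
T_A\colon e_a\mapsto e_a,\ f_a\mapsto f_a-Ae_a,\qquad S\colon e_a\mapsto-f_a,\ f_a\mapsto e_a .
\]
They satisfy
\begin{equation}\label{eq:ST}
T_A\ell_B=\ell_{A+B},\qquad S\ell_B=\det(B)\,\ell_{-B^{-1}}\quad(\det B\neq0).
\end{equation}

Since $\mathrm{End}(E)=\mb Z$, the product principal polarization $H$ identifies $\mathrm{NS}(X)$ with the integral symmetric $3\times3$ matrices, in such a way that $H=I$ and $\int_Xe^B=\det B$. A fibre of the first projection $q\colon X\to E$ has class $D=\mathrm{diag}(1,0,0)$. We denote numerical classes by their Chern characters.

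\begin{prop}\label{prop:dictionary}
The assignment $e^B\mapsto\ell_B$ extends to an isomorphism $\Lambda\otimes\mb R\cong W$. Under it, the action of every element of $\Sp(6,\mb Z)$ is induced by an autoequivalence of $D^b(X)$.
\end{prop}

\begin{proof}
By the Lefschetz $(1,1)$ and hard Lefschetz theorems, all Hodge classes on a threefold are polynomials in divisors. So the classes $e^B$ of line bundles span $\Lambda\otimes\mb R$. We have
\[
\chi(e^A,e^B)=\det(B-A),\qquad \ell_A\wedge\ell_B=\det(B-A)\,e_1\wedge e_2\wedge e_3\wedge f_1\wedge f_2\wedge f_3 .
\]
Both pairings are non-degenerate, so the $e^B$ and the $\ell_B$ satisfy the same linear relations. This gives the isomorphism. By polynomiality it sends $e^B$ to $\ell_B$ for all real $B$.

Tensoring with a line bundle of class $A$ sends $e^B$ to $e^{A+B}$. The Fourier--Mukai transform, with $\hat X$ identified with $X$ by $H$, sends $e^B$ to $\det(B)e^{-B^{-1}}$ when $\det B\ne0$ \cite[Proposition 3.11]{Mu}. By~\eqref{eq:ST} these functors induce the integral $T_A$ and $S$, which generate $\Sp(6,\mb Z)$.
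\end{proof}

From now on $\Lambda\otimes\mb R=W$, and $j$ is evaluation of forms on trivectors. The form $\bigwedge_a(dx_a+\sum_bA_{ab}dy_b)$ takes the value $\det(B-A)$ on $\ell_B$, so $j$ sends it to $\int_Xe^{-A}\ch$. This is the mirror identification used in~\cite{HS}. We suppress $j$ from the notation; in particular $Z_0=\int_Xe^{-iH}\ch$.

For $u\in V$ define $N_u\in\mk{sp}(V)$ by $N_u(w)=\omega(w,u)u$, and let it act on $W$ as a derivation. The quadratic map $u\mapsto N_u$ induces the usual isomorphism $\mathrm{Sym}^2V\cong\mk{sp}(V)$. Thus the $N_u$ with $u\in\mb Z^6$ primitive span $\mk{sp}(V)$. The element $\sum_a(N_{e_a}+N_{f_a})$ is multiplication by $i$ on $V$, so
\begin{equation}\label{eq:trace}
\sum_{a=1}^3Z_0(N_{e_a}v+N_{f_a}v)=3i\,Z_0(v)\qquad(v\in W).
\end{equation}
Since $T_{tD}=\exp(tN_{e_1})$, multiplication by $D$ acts on $W$ as $N_{e_1}$.

For each primitive $u\in\mb Z^6$, choose $g\in\Sp(6,\mb Z)$ with $ge_1=u$ and an autoequivalence $\Phi_u$ inducing $g$. A vector bundle $M$ on $E$ then defines an exact functor
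\[
\cF\longmapsto\cF\otimes_uM\coloneqq\Phi_u\big(\Phi_u^{-1}(\cF)\otimes q^*M\big).
\]
Because $gN_{e_1}g^{-1}=N_u$, its effect on classes is
\begin{equation}\label{eq:class}
[\cF\otimes_uM]=\rk(M)\,[\cF]+\deg(M)\,N_u[\cF].
\end{equation}

\part{A-model: Linear algebra of $3$-forms}\label{part:A}

\section{An open orbit}

Let $G=\mb R^\times\cdot\Sp(V)\subset\mathrm{GL}(W)$, with Lie algebra $\mk g=\mb R\,\mathrm{id}_W\oplus\mk{sp}(V)$. The goal of this section is the following statement.

\begin{prop}\label{prop:orbit}
If $\Omega\in\cU(3)$ and $\rho=\re\Omega$, then $\{\rho\circ\xi\mid\xi\in\mk g\}=W^*$.
\end{prop}

The coordinates of $\ell_B$ are minors of $B$. So any $\rho\in W^*$ can be written as
\[
\rho(\ell_B)=a\det B+\tr(P\adj B)+\tr(RB)+d
\]
with $a,d\in\mb R$ and $P,R$ symmetric, where $\adj$ denotes the adjugate. This identifies $W^*$ with the $14$-dimensional space of quadruples $(a,P,R,d)$. Precomposition with elements of $G$ gives three operations:
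\begin{itemize}
\item the translation $B\mapsto B+A$, from $T_A$;
\item the inversion $(a,P,R,d)\mapsto(d,-R,P,-a)$, from $S$;
\item the substitution $B\mapsto hBh^T$ for $h\in\mathrm{GL}(3,\mb R)$, from $\det h$ times the action of $\mathrm{diag}(h,h^{-T})$. It replaces $P$ by $(\adj h)P(\adj h)^T$.
\end{itemize}
We will also use the identity
\begin{equation}\label{eq:adj}
\tr\adj(B+A)=\tr\adj B+\tr\big(((\tr A)I-A)B\big)+\tr\adj A,
\end{equation}
and the fact that $A\mapsto(\tr A)I-A$ is a bijection on symmetric matrices.

\begin{lemma}\label{lem:normal}
If $\Omega\in\cU(3)$, the $G$-orbit of $\rho=\re\Omega$ contains a quadruple $(0,I,0,d)$ with $d\neq0$.
\end{lemma}

\begin{proof}
For $0\neq w\in\mb R^3$ we can write $\ell_{tww^T}=\ell_0+t\ell'$, where $\ell_0$ and $\ell'$ span a plane whose non-zero elements are all Lagrangian trivectors. The form $\Omega$ maps this plane injectively, hence isomorphically, to $\mb C$. So the kernel of $\rho$ on it is exactly a line. As $\rho(\ell_0+t\ell')=d+t\,w^TRw$, we conclude:
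\begin{equation}\label{eq:definite}
\text{if }d=0,\text{ then }R\text{ is definite.}
\end{equation}
This holds at every point of the orbit, since $G$ preserves $\cU(3)$.

We have also seen that $\rho$ vanishes on some Lagrangian subspace. As $\Sp(V)$ is transitive on these, we may assume $d=0$. After inversion, $a=0$ and $P$ is definite. A substitution and possibly a change of sign give $P=I$. By~\eqref{eq:adj}, a translation then gives $R=0$. Now~\eqref{eq:definite} forces $d\neq0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:orbit}]
The subspace in question is the tangent space to the orbit of $\rho$, so we may take $\rho=(0,I,0,d)$ with $d\neq0$. Differentiating translations gives all vectors $(0,0,R,0)$, by~\eqref{eq:adj}. Differentiating substitutions gives all vectors $(0,P,0,0)$, and scaling gives $\rho$ itself. Together these span the hyperplane $a=0$. Finally, invert $\rho$ to get $(d,0,I,0)$, translate by $tI$, and undo the inversion. The result is a curve through $\rho$ with $a=-3t-dt^3$, whose tangent vector lies outside that hyperplane.
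\end{proof}

Fix a Euclidean inner product on $W$, and give linear maps the operator norm. For $Z\in\Hom(\Lambda,\mb C)$ define
\begin{equation}\label{eq:kappa}
\kappa(Z)\coloneqq\min_{\substack{v\in W,\ \|v\|=1\\ \zeta\in\mb C,\ |\zeta|=1}}\ \ \max_{\xi\in\mk g,\ \|\xi\|\leq1}\ \re\big(\zeta Z(\xi v)\big).
\end{equation}

\begin{corollary}\label{cor:kappa}
The function $\kappa$ is continuous, and it is positive on $\cU(3)$.
\end{corollary}

\begin{proof}
By definition $|\kappa(Z)-\kappa(Z')|\leq\|Z-Z'\|$. If $Z\in\cU(3)$, then $\zeta Z\in\cU(3)$, so the inner maximum is positive for all $v$ and $\zeta$ by Proposition~\ref{prop:orbit}. Positivity follows by compactness.
\end{proof}

\section{The fundamental group of \texorpdfstring{$\cU^+(3)$}{U+(3)}}

For completeness we reproduce the argument of~\cite[Proposition 2.5]{Ha}.

\begin{prop}\label{prop:retract}
The group $\pi_1(\cU^+(3),Z_0)$ is generated by the loop $e^{2\pi it}Z_0$, $0\leq t\leq1$.
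\end{prop}

\begin{proof}
Decompose $\Omega\in\cU^+(3)$ by type and put $\Omega_s=\sum_{k=0}^3s^k\Omega^{3-k,k}$ for $s\in\mb C$. These forms are primitive because $\omega$ has type $(1,1)$. The pullback of $\Omega$ by the symplectic map $e^{i\theta}\colon V\to V$ is $e^{3i\theta}\Omega_{e^{-2i\theta}}$. So for a Lagrangian trivector $\ell$, the polynomial $s\mapsto\Omega_s(\ell)$ has no zero on the unit circle. Its number of zeros in the unit disk is therefore constant as $\Omega$ varies in $\cU^+(3)$, and this number is $0$ for $\Omega=Z_0$. Thus $\Omega\mapsto\Omega_s$, for $s\in[0,1]$, is a deformation retraction of $\cU^+(3)$ onto $\mb C^\times Z_0$.
\end{proof}

\part{B-model: Estimates for semistable objects}\label{part:B}

\section{Twisting by bundles on \texorpdfstring{$E$}{E}}

\subsection{Review of known results}\label{sec:review}
A \emph{pre-stability condition} $\sigma=(Z,\cP)$ consists of $Z\in\Hom(\Lambda,\mb C)$ and a slicing $\cP$ of $D^b(X)$ such that $Z(\cF)\in\mb R_{>0}e^{i\pi\phi}$ for $0\neq\cF\in\cP(\phi)$. For an interval $J$, we write $\cP(J)$ for the extension-closed subcategory of objects whose Harder--Narasimhan (HN) factors have phases in $J$. Set
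\[
\mu(\sigma)\coloneqq\inf\big\{\,|Z(v)|/\|v\|\ \big|\ v\text{ is the class of a non-zero semistable object}\,\big\}.
\]
The support property is the condition $\mu(\sigma)>0$, and $\Stab(X)$ consists of the $\sigma$ satisfying it. We use the following four theorems.

\begin{theorem}[{\cite[Theorem 1.2]{Br07}, \cite[Theorem 1.2]{Ba}}]\label{thm:deform}
The space $\Stab(X)$ is Hausdorff and $p$ is a local homeomorphism. Let $\sigma=(Z,\cP)\in\Stab(X)$, and let $Q$ be a quadratic form on $W$ which is non-negative on $\sigma$-semistable classes and negative definite on $\ker Z$. Then $p$ restricts to a covering from an open neighborhood of $\sigma$ onto the connected component of $Z$ in $\{Z'\mid Q\text{ is negative definite on }\ker Z'\}$.
\end{theorem}

\begin{theorem}[{\cite[Section 3.5]{Po07}}]\label{thm:invariance}
Let $\sigma=(Z,\cP)$ be a pre-stability condition such that $\sigma\in\Stab(X)$ or $Z(\Lambda)\subset\mb Q[i]$. Then each $\cP(\phi)$ is preserved by tensoring with line bundles in $\Pic^0(X)$.
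\end{theorem}

The first case is~\cite[Corollary 3.5.2]{Po07}. The second is~\cite[Theorem 3.5.1]{Po07} applied to the hearts $\cP((\phi,\phi+1])$, which are noetherian for a dense set of $\phi$ by~\cite[Proposition 5.0.1]{AP}.

\begin{theorem}[{\cite[Theorem 1.1]{FLZ}}]\label{thm:points}
Skyscraper sheaves of points are stable for every $\sigma\in\Stab(X)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1]{BMS} with \cite[Corollary 5.2.4]{BMT}}]\label{thm:exists}
There is a pre-stability condition $\sigma_0=(Z_0,\cP_0)$ with $Z_0=\int_Xe^{-iH}\ch$.
\end{theorem}

One can equally obtain $\sigma_0$ from the product construction of~\cite{Liu}, as is done in~\cite{HS}. We need neither a description of its heart nor any support property for it.

\subsection{Phases of a twist}
Recall from~\cite{At} that $E$ carries stable bundles of every rank and degree $\pm1$, that tensor products of semistable bundles on $E$ are semistable, and that a semistable bundle of degree $0$ contains a line bundle of degree $0$. The aim of this subsection is to show that twisting by a bundle of small slope barely moves phases.

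\begin{prop}\label{prop:narrow}
Let $\sigma=(Z,\cP)\in\Stab(X)$, let $u\in\mb Z^6$ be primitive, and put $c=\|Z\circ N_u\|/\mu(\sigma)$. Let $M$ be a stable bundle on $E$ of rank $k>c$ and degree $\pm1$. If $0\neq\cF\in\cP(\phi)$, then the phase $\psi$ of each HN factor of $\cF\otimes_uM$ satisfies
\[
\pi|\psi-\phi|\leq\arcsin(c/k).
\]
\end{prop}

We begin with a coarser bound.

\begin{lemma}\label{lem:coarse}
Let $\sigma$ be as in Theorem~\ref{thm:invariance}, let $u\in\mb Z^6$ be primitive, let $\cF\in\cP(\phi)$, and let $M$ be a semistable bundle on $E$. Then
\[
\cF\otimes_uM\in\begin{cases}\cP([\phi,\phi+1])&\text{if }\deg M\geq0,\\ \cP([\phi-1,\phi])&\text{if }\deg M\leq0.\end{cases}
\]
In particular $\cF\otimes_uM\in\cP(\phi)$ if $\deg M=0$.
\end{lemma}

\begin{proof}
Replacing $\sigma$ by $\Phi_u^{-1}\sigma$, we may assume that the functor is $-\otimes q^*M$. Let $\cA,\cB$ be semistable with $\phi(\cA)>\phi(\cB)$, and let $K^m$ be the cohomology sheaves of $Rq_*R\mathcal Hom(\cA,\cB)$. A complex on a smooth curve is the sum of its shifted cohomology sheaves, so for any bundle $L$ on $E$,
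\begin{equation}\label{eq:hom}
\Hom(\cA,\cB\otimes q^*L[m])=H^0(K^m\otimes L)\oplus H^1(K^{m-1}\otimes L).
\end{equation}
By Theorem~\ref{thm:invariance} this vanishes for all $m\leq0$ and $L\in\Pic^0(E)$. A non-zero torsion sheaf, or a semistable bundle of degree $\geq0$, has a section after twisting by some such $L$. Hence for $m\leq0$ the sheaf $K^m$ is locally free and all its HN slopes are negative. For $m<0$ we also have $H^1(K^m)=0$, so $\deg K^m=0$ and $K^m=0$. Taking $L=M$ in~\eqref{eq:hom} now gives
\begin{align*}
\Hom(\cA,\cB\otimes q^*M[-1])&=0,\\
\Hom(\cA,\cB\otimes q^*M)=\Hom(M^\vee,K^0)&=0\quad\text{if }\deg M\leq0 .
\end{align*}
With $\cB=\cF$ and $\cA$ varying, these are the asserted upper bounds on the phases of $\cF\otimes q^*M$. With $\cA=\cF$, $\cB$ varying, and $M^\vee$ in place of $M$, they are the lower bounds.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:narrow}]
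We write $\otimes$ for $\otimes_u$. For any semistable $\cB$ we have $|Z(N_u[\cB])|\leq c|Z(\cB)|$. By~\eqref{eq:class}, the ratio $Z(\cB\otimes M^\vee)/Z(\cB)$ thus lies within distance $c$ of $k$, so
\begin{equation}\label{eq:arg}
\big|\arg\big(Z(\cB\otimes M^\vee)/Z(\cB)\big)\big|\leq\arcsin(c/k).
\end{equation}
Moreover $\cF\otimes M\otimes M^\vee\in\cP(\phi)$ by Lemma~\ref{lem:coarse}.

Suppose $\deg M=-1$, so that $\cF\otimes M\in\cP([\phi-1,\phi])$. It suffices to treat the HN factor $\cB$ of smallest phase $\psi$, and we may assume $\psi<\phi$. There is a triangle $\cA\to\cF\otimes M\to\cB$ in which $\cA$ has all phases $>\psi$. Twisting back gives a triangle
\[
\cF\otimes M\otimes M^\vee\longrightarrow\cB\otimes M^\vee\longrightarrow\cA\otimes M^\vee[1].
\]
By Lemma~\ref{lem:coarse}, the third term has phases $>\psi+1\geq\phi$, and the middle term has phases $\leq\psi+1$. Hence $\cB\otimes M^\vee\in\cP([\phi,\psi+1])$. This interval has length less than $1$, so the ratio in~\eqref{eq:arg} has argument in $[\pi(\phi-\psi),\pi]$. Comparing with~\eqref{eq:arg} proves the claim.

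Suppose $\deg M=1$, so that $\cF\otimes M\in\cP([\phi,\phi+1])$. Let $\cB$ be the factor of largest phase $\psi$, assume $\psi>\phi$, and take the triangle $\cB\to\cF\otimes M\to\cA$. In the triangle
\[
\cA\otimes M^\vee[-1]\longrightarrow\cB\otimes M^\vee\longrightarrow\cF\otimes M\otimes M^\vee
\]
the first term has phases $<\psi-1\leq\phi$, and the middle term has phases $\geq\psi-1$. Hence $\cB\otimes M^\vee\in\cP([\psi-1,\phi])$. The ratio now has argument in $[-\pi,-\pi(\psi-\phi)]$, and~\eqref{eq:arg} applies again.
\end{proof}

\section{The full support property}\label{sec:full}

\begin{prop}\label{prop:full}
The pre-stability condition $\sigma_0$ belongs to $\Stab(X)$.
\end{prop}

\begin{proof}
Let $0\neq\cF\in\cP_0(\phi)$ have class $v$, and put $\rho=\im(e^{-i\pi\phi}Z_0)$. Then $\rho(v)=0$, and $\rho\geq0$ on $\cP_0([\phi,\phi+1])$. Apply Lemma~\ref{lem:coarse} to a line bundle of degree $1$. By~\eqref{eq:class}, it gives $\rho(N_uv)\geq0$ for all primitive $u\in\mb Z^6$. The quadratic form $u\mapsto\rho(N_uv)$ on $V$ is therefore positive semi-definite. By~\eqref{eq:trace} its trace is $3|Z_0(v)|$, and this bounds the absolute values of all its matrix entries.

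These entries are the values of $\xi\mapsto\rho(\xi v)$ on a fixed basis of $\mk{sp}(V)$. Since also $\rho(v)=0$, there is a constant $C$, independent of $\cF$, such that
\[
\rho(\xi v)\leq C\,\|\xi\|\,|Z_0(v)|\qquad(\xi\in\mk g).
\]
By~\eqref{eq:kappa} this gives $\kappa(Z_0)\|v\|\leq C|Z_0(v)|$, and $\kappa(Z_0)>0$ by Corollary~\ref{cor:kappa}.
\end{proof}

\section{A uniform support constant}

We come to the main estimate.

\begin{prop}\label{prop:uniform}
Every $\sigma=(Z,\cP)\in\Stab(X)$ satisfies $\mu(\sigma)\geq\kappa(Z)$.
\end{prop}

\begin{proof}
Write $\mu=\mu(\sigma)>0$. Let $\Sigma$ be the closure, in the unit sphere of $W$, of the set of normalized semistable classes. It is compact, and $\mu=\min_\Sigma|Z|$.

Take $u,c,k,M$ and $\cF\in\cP(\phi)$ as in Proposition~\ref{prop:narrow}, and let $\cG_m$ be the HN factors of $\cG=\cF\otimes_uM$. Each $Z(\cG_m)$ makes an angle of at most $\arcsin(c/k)$ with $e^{i\pi\phi}$. Projecting onto that direction, we obtain
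\[
|Z(\cG)|\ \geq\ \sqrt{1-c^2/k^2}\,\sum_m|Z(\cG_m)|\ \geq\ \mu\sqrt{1-c^2/k^2}\ \big\|[\cG]\big\| .
\]
By~\eqref{eq:class} and continuity, it follows that
\begin{equation}\label{eq:secondorder}
|Z(v+tN_uv)|^2-\mu^2(1-c^2t^2)\,\|v+tN_uv\|^2\geq0
\end{equation}
for all $v\in\Sigma$ and all $t=\pm1/k$ with $k>c$.

Now choose $v\in\Sigma$ with $|Z(v)|=\mu$, and $\zeta$ of modulus one with $\zeta Z(v)=\mu$. The left side of~\eqref{eq:secondorder} is a polynomial in $t$ which vanishes at $0$ and is non-negative at points approaching $0$ from both sides. Its linear coefficient must vanish. Dividing that coefficient by $2\mu$ gives
\begin{equation}\label{eq:variation}
\re\big(\zeta Z(\xi v)\big)=\mu\,\langle v,\xi v\rangle
\end{equation}
for $\xi=N_u$. Here $u$ is any primitive vector, and $v$ and $\zeta$ do not depend on it. The identity also holds for $\xi=\mathrm{id}_W$, so by linearity it holds for all $\xi\in\mk g$. Its right side is at most $\mu$ when $\|\xi\|\leq1$. By~\eqref{eq:kappa}, $\kappa(Z)\leq\mu$.
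\end{proof}

\part{Proof of the main theorem}\label{part:proof}

\section{The covering}

\begin{prop}\label{prop:cover}
The map $p$ sends each connected component of $\Stab(X)$ onto a connected component of $\cU(3)$, as a covering.
\end{prop}

We first locate the image of $p$.

\begin{lemma}\label{lem:necessary}
The central charge $Z$ of any $\sigma\in\Stab(X)$ lies in $\cU(3)$.
\end{lemma}

\begin{proof}
The class of a point is $\lim_{t\to\infty}t^{-3}\ell_{tI}=e_1\wedge e_2\wedge e_3$. By Theorem~\ref{thm:points}, the image of a skyscraper sheaf under any autoequivalence is $\sigma$-stable. The group $\Sp(6,\mb Z)$ is transitive on rational Lagrangian subspaces. So Proposition~\ref{prop:dictionary} gives $|Z(\ell)|\geq\mu(\sigma)\|\ell\|$ for the trivectors $\ell$ of all such subspaces. By density, the inequality holds for all Lagrangian trivectors.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cover}]
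The set $\cU(3)$ is open in $\Hom(\Lambda,\mb C)$, as the Lagrangian Grassmannian is compact. By Corollary~\ref{cor:kappa}, each of its points lies in an open ball $O\subset\cU(3)$ such that, for some $\epsilon>0$, the diameter of $O$ is less than $\epsilon$ and $\kappa>\epsilon$ on $O$.

Let $\sigma\in p^{-1}(O)$ have central charge $Z$, and put $Q(v)=|Z(v)|^2-\epsilon^2\|v\|^2$. By Proposition~\ref{prop:uniform}, $Q$ is non-negative on $\sigma$-semistable classes. It is negative definite on $\ker Z'$ for each $Z'\in O$, because $\|Z-Z'\|<\epsilon$. Since $O$ is simply connected, Theorem~\ref{thm:deform} gives a continuous section of $p$ over $O$ passing through $\sigma$. As $p$ is a local homeomorphism of Hausdorff spaces, distinct sections over $O$ have disjoint open images. So $O$ is evenly covered, possibly by the empty set. With Lemma~\ref{lem:necessary}, this proves the proposition.
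\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The rank of $\Lambda$ is $\dim W=14$. By Proposition~\ref{prop:full}, $\sigma_0$ lies in a component $\Stab^\dagger(X)$ of $\Stab(X)$, and this component covers $\cU^+(3)$ by Proposition~\ref{prop:cover}. The lift of $t\mapsto e^{2\pi it}Z_0$ through $\sigma_0$ has slicing $\phi\mapsto\cP_0(\phi-2t)$. At an integer $t=m\neq0$ this is $\cP_0[-2m]$, which differs from $\cP_0$. So no non-zero power of the generator in Proposition~\ref{prop:retract} lifts to a loop, and the covering is universal. Any isomorphism of coverings $\iota\colon\widetilde{\cU^+(3)}\to\Stab^\dagger(X)$ completes the square.
\end{proof}

\end{document}
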